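\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\gp}[1]{\langle #1\rangle}
\title{Algebraic closure in hyperbolic \& relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a hyperbolic group, possibly with torsion, or more generally a group hyperbolic relative to virtually polycyclic subgroups. We show that the model-theoretic algebraic closure of any subset of $\G$ is reached from $\G$ by passing at most $1+m\,b_1^{(2)}(\G)$ times to a vertex group of a splitting over virtually polycyclic subgroups. Here $m$ is the least common multiple of the orders of the finite subgroups. In particular the algebraic closure is finitely presented and relatively quasiconvex. The bound is optimal.

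Suppose that $\G$ is hyperbolic, or that its parabolic subgroups are abelian. Then its algebraically closed subgroups fall into finitely many isomorphism classes, and chains of such subgroups have bounded length.
\end{abstract}

\section{Introduction}

The algebraic closure of a field collects the roots of the polynomials that have finitely many roots. Replacing polynomials by first-order formulas gives a notion which makes sense in any structure. For a subset $A$ of a group $\G$, the \emph{algebraic closure} $\acl(A)$ is the union of the finite subsets of $\G$ definable with parameters from $A$ in the language of groups. The \emph{definable closure} $\dcl(A)$ is the union of the singletons so definable. Both are subgroups.

Torsion-free hyperbolic groups are stable \cite{Sel13}, and algebraic closure is a basic ingredient in their model theory. Its structure was found by Ould Houcine and Vallino \cite[Theorem 1.1]{OHV}. If $\G$ is torsion-free hyperbolic and $A$ is a nonabelian subgroup, then $\G$ is built from $\acl(A)$ by finitely many amalgams and HNN-extensions over cyclic groups, so that $\acl(A)$ is quasiconvex. For $\G$ free they proved more: $\acl(A)$ is a vertex group of a single splitting \cite[Theorem 1.2]{OHV}. Perin and Sklinos \cite[Section 6]{PS} obtained such a description for torsion-free hyperbolic groups which are freely indecomposable and have no hyperbolic floor structure relative to $A$. In general, the construction of \cite{OHV} stops because of the descending chain condition for $\G$-limit groups, which does not bound its length.

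We remove the hypotheses on torsion and on $A$, allow parabolic subgroups, and find the optimal bound for the length of the construction.

Call a group \emph{admissible} if it is hyperbolic relative to a finite, possibly empty, family of virtually polycyclic subgroups. Hyperbolic groups, limit groups and geometrically finite Kleinian groups are admissible. A subgroup of an admissible group $\G$ is \emph{elementary} if it is virtually polycyclic; for $\G$ hyperbolic this means finite or virtually infinite cyclic. The \emph{height} $\hgt(\G,B)$ of a subgroup $B$ is the least $n$ for which there is a chain
$$\G=H_0\geq H_1\geq\dots\geq H_n=B$$
in which $H_{i+1}$ is a vertex group of a decomposition of $H_i$ as a finite graph of groups with elementary edge groups. If the height is finite, then $\G$ is constructible from $B$ over elementary subgroups in the sense of \cite{OHV}. We write $\beta(G)$ for the first $L^2$-Betti number of $G$, and $m(\G)$ for the least common multiple of the orders of the finite subgroups of $\G$.

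\begin{thm}\label{main}
Let $\G$ be an admissible group and $A$ any subset of $\G$. Then
$$\hgt(\G,\acl(A))\ \leq\ 1+m(\G)\bigl(\beta(\G)-\beta(\acl(A))\bigr).$$
In particular $\acl(A)$ is relatively quasiconvex and finitely presented. If $\G$ is hyperbolic, then $\acl(A)$ is quasiconvex and hyperbolic.
\end{thm}

An infinite group satisfies $\beta(\G)\leq \mathrm{rk}(\G)-1$. So in the torsion-free case the number of steps is at most the rank of $\G$. If $\beta(\G)=0$, a single splitting suffices.

Since the bound does not depend on $A$, it has consequences for the whole lattice of algebraically closed subgroups.

\begin{thm}\label{uniform}
Let $\G$ be hyperbolic, or hyperbolic relative to finitely generated abelian subgroups. There is an integer $N$ such that the following hold.

$(1)$ The groups $\acl(A)$, for $A\subseteq\G$, lie in at most $N$ isomorphism classes.

$(2)$ Every chain of algebraically closed subgroups of $\G$ has at most $N$ terms.

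$(3)$ Every $A\subseteq\G$ has a subset $A_0$ with $|A_0|\leq N$ and $\acl(A_0)=\acl(A)$.
\end{thm}

One might hope that one splitting always suffices, as it does in free groups. In fact the bound of Theorem \ref{main} cannot be improved.

\begin{thm}\label{sharp}
For all integers $m\geq1$ and $k\geq0$, there are a hyperbolic group $\G$ with $m(\G)=m$ and $\beta(\G)=k/m$, and an algebraically closed subgroup $B$, such that $\hgt(\G,B)=k+1$.
\end{thm}

The hypotheses on parabolic subgroups are also needed. With a finitely presented metabelian parabolic subgroup, $\acl(A)$ may be infinitely generated. With a nilpotent one, Theorem \ref{uniform}(1) fails (Remark \ref{parabolics}). On the other hand, we do not give a procedure which finds $\acl(A)$ from $A$, and we do not know whether Theorem \ref{uniform}(2) holds in all admissible groups.

The proof of Theorem \ref{main} rests on a dichotomy. Either the JSJ-decomposition relative to $B=\acl(A)$ has a surface-type vertex, and then passing to the vertex group containing $B$ lowers $\beta$ by a definite amount; or it has none, and then this vertex group is $B$. For the second case we quantify over homomorphisms that agree up to conjugation on vertex groups. This device is due to Sela, and was developed in \cite{Per,PS,OH} and, with torsion, in \cite{And}. We use neither limit groups nor quantifier elimination, and Sela's theorem on towers enters only in Theorem \ref{sharp}. Theorem \ref{uniform} relies on the vertex finiteness theorem of Guirardel and Levitt \cite{GL16}; its second part is modelled on their chain condition for McCool groups \cite{GL15b}.

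Section 2 gathers the tools. Theorem \ref{main} is proved in Section 3 and Theorem \ref{uniform} in Section 4. Section 5 contains the examples.

\section{Prerequisites}

We first recall what we need from model theory, and then turn to relatively hyperbolic groups and their actions on trees.

\subsection{Model theory}

The operator $\acl$ is monotone and idempotent, and it is unchanged in elementary extensions. An element of $\acl(A)$ has a finite orbit under the automorphisms that fix $A$ pointwise. A subgroup $B$ is \emph{algebraically closed} if $\acl(B)=B$.

If $H$ is finitely presented, a homomorphism $H\to\G$ is coded by a tuple satisfying finitely many equations. So first-order formulas may quantify over such homomorphisms.

The following case of Sela's theorem on towers is used only in Section 5.

\begin{thm}[{\cite[Proposition 7.6]{Sel09}, see also \cite{GLS}}]\label{tower}
Let $G$ be a torsion-free hyperbolic group and $z\in G$ a nontrivial commutator. Then $G$ is an elementary submodel of $G*_{z=[x,y]}F(x,y)$.
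\end{thm}

\subsection{Relatively hyperbolic groups \& JSJ-decompositions}

Until the end of Section 4, $\G$ is admissible and $m=m(\G)$. We remove the virtually cyclic groups from the peripheral family, as we may. Maximal parabolic subgroups are then one-ended and contain $\Z^2$. The following facts are standard; see \cite{Bow,Osi,Hru} and \cite[Section 3]{GL15a}.

\begin{enumerate}
\item[(P1)] $\G$ is finitely presented and has finitely many conjugacy classes of finite subgroups.
\item[(P2)] A nonelementary subgroup contains a nonabelian free group. An infinite elementary subgroup $D$ lies in a unique maximal one $E(D)$. The group $E(D)$ is virtually cyclic or maximal parabolic, and it contains the normalizer of $D$.
\item[(P3)] $\G$ acts properly on a proper geodesic $\delta$-hyperbolic space $X$, and the loxodromic elements are the nonparabolic elements of infinite order. For each $r$ there is $\kappa(r)$ such that, for all $p\in X$, the set $\{g\mid d(p,gp)\leq r\}$ has at most $\kappa(r)$ elements or lies in a parabolic subgroup.
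\item[(P4)] A relatively quasiconvex subgroup $H$ has finitely many $H$-conjugacy classes of infinite intersections with maximal parabolic subgroups, and is hyperbolic relative to them. If $H$ acts on a tree with finite quotient, with elementary edge stabilizers and with parabolic subgroups elliptic, then the vertex stabilizers are relatively quasiconvex in $\G$.
\end{enumerate}

In (P3), $X$ carries an action which is cocompact outside a family of disjoint horoballs. The last assertion holds because a ball of radius $r$ either meets the cocompact part or lies in one horoball. We write $\|g\|$ for the stable translation length of $g$ on $X$.

In Sections 2--4, a \emph{splitting} is an action without inversions as in (P4), or its quotient graph of groups. It is \emph{relative} to a subgroup if that subgroup is elliptic.

\begin{defn}
A subgroup $H\leq\G$ is \emph{full} if it is nonelementary and relatively quasiconvex, and contains every maximal elementary subgroup of $\G$ whose intersection with $H$ is infinite.
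\end{defn}

\begin{thm}[{\cite[Theorem 9.18 and its corollaries]{GL17}, \cite[Section 3.3]{GL15a}}]\label{JSJ}
Let $H$ be full and $B\leq H$ nonelementary. Suppose that $H$ is one-ended relative to $B$. Then $H$ has a minimal splitting $T$ relative to $B$, its \emph{JSJ tree}, with the following properties.

$(1)$ Edge stabilizers are infinite. Each edge joins a vertex with nonelementary stabilizer to a vertex with maximal elementary stabilizer. Distinct vertices have distinct stabilizers.

$(2)$ A nonelementary vertex is either \emph{rigid}, meaning that its stabilizer is elliptic in every splitting of $H$ relative to $B$, or it is flexible and quadratically hanging with finite fiber (\emph{QH}). The unique vertex $v$ fixed by $B$ is rigid.

$(3)$ $T$ has a common refinement with every minimal splitting of $H$ relative to $B$.
\end{thm}

If there is a QH vertex, then $T$ is not a point, so the underlying orbifold has a boundary. Hence QH vertex groups are virtually free.

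\subsection{$L^2$-Betti numbers \& real trees}

We refer to \cite{Luc} for $L^2$-Betti numbers. The number $\beta(G)$ is nonnegative. It is finite if $G$ is finitely generated, and it vanishes if $G$ is amenable.

\begin{lem}\label{betti}
$(1)$ Let $G\leq\G$ act on a tree with elementary edge stabilizers. Then $\beta(G)\geq\sum_x\beta(G_x)$, where $x$ runs over the orbits of vertices. Equality holds if all edge stabilizers are infinite.

$(2)$ Let $G\leq\G$ be a nontrivial amalgam $G_1*_CG_2$ or an HNN-extension $G_1*_C$, with $C$ finite and $G_1$ infinite. Then $\beta(G)\geq\beta(G_1)+1/m$.

$(3)$ If $Q\leq\G$ is finitely generated, virtually free and nonelementary, then $\beta(Q)\geq1/m$.
\end{lem}

\begin{proof}
Take coefficients in the von Neumann algebra of $G$, and consider the Mayer--Vietoris sequence
$$\bigoplus_eH_1(G_e)\to\bigoplus_xH_1(G_x)\to H_1(G)\to\bigoplus_eH_0(G_e)\to\bigoplus_xH_0(G_x)\to H_0(G)\to0.$$
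The first term has dimension $0$. For any subgroup $L$, the module $H_0(L)$ has dimension $1/|L|$, with $1/\infty=0$. This gives (1). For a finite quotient graph and $G$ infinite, it also gives
$$\beta(G)=\sum_x\Bigl(\beta(G_x)-\frac1{|G_x|}\Bigr)+\sum_e\frac1{|G_e|}.$$
Now (2) follows, since $1/|C|$ and $1/|C|-1/|G_2|$ are positive multiples of $1/m$. In (3), write $Q$ as a finite graph of finite groups. Then $\beta(Q)=-\chi(Q)$ is a positive multiple of $1/m$.
\end{proof}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. We write $O(\lambda_n)$ for a quantity bounded by a constant multiple of $\lambda_n$ for $\omega$-almost all $n$. A sequence of homomorphisms is \emph{stably injective} if each nontrivial element is killed by only finitely many of its terms. The next lemma is the Bestvina--Paulin construction \cite{Pau}.

\begin{lem}\label{limit}
Let $K\leq\G$ and let $f_n:K\to\G$ be stably injective. Suppose that $\lambda_n\to\infty$, $p_n\in X$, and $d(p_n,f_n(g)p_n)=O(\lambda_n)$ for each $g\in K$. Then $K$ acts on the real tree $Z=\lim_\omega(X,d/\lambda_n,p_n)$. The translation length of $g$ is $\lim_\omega\|f_n(g)\|/\lambda_n$, and arc stabilizers are elementary.
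\end{lem}

\begin{proof}
Only the last assertion needs an argument. If it fails, some free group $\gp{a,b}$ of rank two fixes an arc. Approximate the arc by geodesic segments with midpoints $q_n$. By the usual estimate on commutators \cite{Pau}, there is $r=r(\delta)$ such that each $c_j=[a,b^j]$ satisfies $d(q_n,f_n(c_j)q_n)\leq r$ for $\omega$-almost all $n$. The elements $f_n(c_j)$, $1\leq j\leq\kappa(r)+2$, are distinct for large $n$. By (P3) they lie in a common parabolic subgroup for $\omega$-almost all $n$. The parabolic subgroups satisfy a common nontrivial law $W(x,y)=1$. So these $f_n$ kill the nontrivial element $W(c_1,c_2)$, a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{Gui}}]\label{rips}
Let $K\leq\G$ be finitely generated and act minimally and nontrivially on a real tree $Z$ with elementary arc stabilizers. Let $\mathcal H$ be a finite family of subgroups, each fixing a point of $Z$. Then one of the following holds.

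$(1)$ $K$ splits nontrivially, relative to $\mathcal H$, over the stabilizer of an arc or of a tripod.

$(2)$ $Z$ is a graph of actions in which each vertex action is simplicial, or \emph{axial} (a finitely generated group of isometries of a line, with dense orbits), or \emph{of Seifert type} (dual, modulo its kernel, to an arational measured foliation on a compact $2$-orbifold).
\end{thm}

The stability hypotheses of \cite{Gui} hold here. Indeed, by (P2) an ascending union of elementary subgroups is elementary, hence finitely generated. So ascending chains of elementary subgroups stabilize, and no such subgroup is properly contained in one of its conjugates.

\section{Constructibility in boundedly many steps}

The goal of this section is the following more precise form of Theorem \ref{main}.

\begin{thm}\label{general}
Let $B$ be a nonelementary algebraically closed subgroup of $\G$, and $H$ a full subgroup containing $B$. There is a chain $H=H_0\geq\dots\geq H_n=B$, with $H_0,\dots,H_{n-1}$ full and each $H_{i+1}$ a vertex group of a splitting of $H_i$, such that
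$$1\leq n\leq1+m(\beta(H)-\beta(B)).$$
Moreover:

$(i)$ $B$ lies in a full vertex group $\hat B$ of a splitting of $H_{n-1}$, with $\beta(\hat B)=\beta(B)$;

$(ii)$ if $\beta(H)-\beta(B)<1/m$, then $H$ is one-ended relative to $B$ and its JSJ tree has no QH vertex.
\end{thm}

The main work lies in the next proposition. In the torsion-free hyperbolic case it is related to \cite[Proposition 6.1]{PS}.

\begin{prop}\label{key}
Let $H$ be full and $B\leq H$ nonelementary. Suppose that $H$ is one-ended relative to $B$ and that its JSJ tree $T$ has no QH vertex. Let $v$ be the vertex fixed by $B$. Then $H_v\leq\acl(B)$, the closure being taken in $\G$.
\end{prop}

We keep this notation until the proposition is proved. We first need a first-order way of forcing parabolic subgroups to have parabolic images.

\begin{lem}\label{parab}
Let $P$ be a maximal parabolic subgroup. There are an element $a_P\in P$ and a formula $\pi_P(x)$ without parameters, true of $a_P$, such that every homomorphism $f:P\to\G$ with $\G\models\pi_P(f(a_P))$ has parabolic image.
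\end{lem}

\begin{proof}
Choose $D\cong\Z^2$ in $P$ and $a_P\in D\setminus\{1\}$. The centralizer $C$ of $a_P$ satisfies $D\leq C\leq P$. Let $p>m$ be a prime. By Mal'cev's theorem, subgroups of $C$ are closed in the profinite topology \cite[Chapter 1]{Seg}. So $C$ has a finite quotient $Q$ in which the image of $D$ maps onto $(\Z/p)^2$. The Sylow $p$-subgroups of $Q$ are not cyclic, so the exponent $k$ of $Q$ satisfies $|Q|\geq pk>mk$. Hence $C$ is not a union of $mk$ left translates of the set of its $k$-th powers.

Let $\pi_P(x)$ say that $x^m\neq1$ and that the centralizer of $x$ is not such a union. The centralizer of a loxodromic element has the form $F\rtimes\gp t$ with $|F|\leq m$. It is covered by the cosets $ut^i\gp{t^k}$, with $u\in F$ and $0\leq i<k$. So $\pi_P(f(a_P))$ implies that $f(a_P)$ is parabolic of infinite order. The elementary group $f(P)$ is then parabolic by (P2).
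\end{proof}

\begin{defn}
Two homomorphisms $f,f':H\to\G$ are \emph{related} if they agree on $H_v$, and their restrictions to each vertex stabilizer $H_x$ of $T$ differ by an inner automorphism of $\G$.
\end{defn}

It is enough to check this on one vertex in each orbit, and vertex stabilizers are finitely generated. So being related is a first-order condition.

\begin{lem}\label{inj}
Every homomorphism $f:H\to\G$ related to the inclusion is injective.
\end{lem}

\begin{proof}
For each vertex $x$ choose $\gamma_x\in\G$ such that $f$ is conjugation by $\gamma_x$ on $H_x$, with $\gamma_v=1$. Let $e=[x,w]$ be an edge, with $w$ elementary. Then $\gamma_x^{-1}\gamma_w$ centralizes $H_e$. So it lies in $E(H_e)$, which equals $H_w$ because $H$ is full. By induction every $\gamma_x$ lies in $H$, whatever choices were made. For $h\notin H_v$, a possible choice for $\gamma_{hv}$ is $f(h)h^{-1}$. Thus $f(H)\leq H$.

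Put $\phi(x)=\gamma_xx$. This is the vertex with stabilizer $f(H_x)$, so $\phi(hx)=f(h)\phi(x)$. For $e=[x,w]$ as above, $\phi(w)=\gamma_xw$. Hence $\phi$ agrees with $\gamma_x$ on the star of a nonelementary vertex $x$. In particular it is simplicial, and injective on that star.

Now let $x,y$ be neighbours of an elementary vertex $w$, with $\phi(x)=\phi(y)$, and let $e=[x,w]$. The element $h=\gamma_y^{-1}\gamma_x$ fixes $w$ and sends $x$ to $y$. So $f(h)$ fixes $\phi(w)$ and $\phi(x)$, and therefore lies in $\gamma_xH_e\gamma_x^{-1}=f(H_e)$. As $f$ is injective on $H_w$, we get $h\in H_e$ and $x=y$.

Thus $\phi$ is locally injective, hence injective. So $\ker f$ fixes $v$, and $f$ is the identity on $H_v$.
\end{proof}

Let $\mathcal P$ be a finite set of representatives for the $H$-conjugacy classes of maximal parabolic subgroups contained in $H$.

\begin{lem}\label{finite}
There are finite sets $B_0\subseteq B$ and $S\subseteq H\setminus\{1\}$ such that the homomorphisms $f:H\to\G$ satisfying the following conditions have only finitely many restrictions to $H_v$:

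$(a)$ $f$ fixes $B_0$ pointwise;

$(b)$ $\G\models\pi_P(f(a_P))$ for each $P\in\mathcal P$;

$(c)$ no homomorphism related to $f$ kills an element of $S$.
\end{lem}

\begin{proof}
Suppose not. Exhausting $B$ and $H\setminus\{1\}$ by finite sets, we find homomorphisms $f_n$ with the following properties. Their restrictions to $H_v$ are pairwise distinct. They send parabolic subgroups to parabolic subgroups. Each $b\in B$ is fixed by all but finitely many of them. Finally, every sequence $(f_n')$ with $f_n'$ related to $f_n$ is stably injective.

Let $\Lambda=T/H$ be the quotient graph of groups, with vertex groups $G_x$ and edge groups $G_e$, and with $G_v=H_v$. Let $\Pi$ be its path group. It is generated by the vertex groups and by one letter $t_e$ for each edge $e=[x,w]$, $w$ elementary, where $t_e$ conjugates the copy of $G_e$ in $G_w$ to its copy in $G_x$. The group $H=\pi_1(\Lambda,v)$ is a retract of $\Pi$, so we may extend $f_n$ to $\Pi$.

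Fix $o\in X$, and a finite generating set $\Sigma_x$ of each nonelementary $G_x$. Put
$$\ell_n(v)=\max_{s\in\Sigma_v}d(o,f_n(s)o),\qquad \ell_n(x)=\inf_{p\in X}\max_{s\in\Sigma_x}d(p,f_n(s)p)\quad(x\neq v),$$
and $\lambda_n=\max_x\ell_n(x)$. By properness, $\lambda_n\to\infty$. After passing to a subsequence, the maximum is attained at a fixed vertex $x_0$. Choose points $p_{x,n}$ moved at most $\lambda_n+1$ by $f_n(\Sigma_x)$, with $p_{v,n}=o$.

Let $w$ be an elementary vertex and $g\in G_w$. If $G_w$ is parabolic, then $\|f_n(g)\|=0$. Otherwise a nonzero power of $g$ lies in an edge group, so $\|f_n(g)\|=O(\lambda_n)$. Call $w$ \emph{long} if $\lim_\omega\|f_n(g)\|/\lambda_n>0$ for some $g\in G_w$. In that case $G_w$ is virtually cyclic, and the limit is positive for all its elements of infinite order.

If $z\in G_w$ centralizes $G_e$, then $t_e\mapsto t_ez$ defines an automorphism of $\Pi$ which fixes the other generators and preserves $H$. We call it a \emph{twist}. Precomposing $f_n$ with twists does not change it on the vertex groups of $\Lambda$, and replaces its restriction to $H$ by a related homomorphism.

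\begin{claim}\label{c1}
After precomposing each $f_n$ with twists, the following holds for every long vertex $w$. There are points $p_{w,n}$, moved $O(\lambda_n)$ by $f_n(g)$ for each $g\in G_w$, such that $d(p_{x,n},f_n(t_e)p_{w,n})=O(\lambda_n)$ for every edge $e=[x,w]$.
\end{claim}

Choose $c\in G_w$ of infinite order, generating a normal subgroup which lies in all incident edge groups. For $\omega$-almost all $n$, $f_n(c)$ is loxodromic with translation length comparable to $\lambda_n$. Let $L_n$ be a geodesic joining its fixed points at infinity. Up to an error depending only on $\delta$, an element $g\in G_w$ acts on $L_n$ as a translation of amplitude $\|f_n(g)\|$ if it commutes with $c$, and as a reflection if it inverts $c$. If some element of $G_w$ inverts $c$, fix one and let $p_{w,n}$ be the centre of its reflection. Otherwise let $p_{w,n}$ be any point of $L_n$. In both cases each element of $G_w$ moves $p_{w,n}$ by $O(\lambda_n)$.

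The point $q_n=f_n(t_e)^{-1}p_{x,n}$ is moved $O(\lambda_n)$ by each element of $G_e\leq G_w$, in particular by $c$. So it lies within $O(\lambda_n)$ of $L_n$. If some element of $G_e$ inverts $c$, then both $q_n$ and $p_{w,n}$ lie within $O(\lambda_n)$ of the centre of its reflection. Otherwise $c$ centralizes $G_e$, and the twist $t_e\mapsto t_ec^j$ replaces $q_n$ by $f_n(c)^{-j}q_n$. For a suitable $j=j(n)$, this point is within $O(\lambda_n)$ of $p_{w,n}$. Claim \ref{c1} follows.

\medskip
Delete from $\Lambda$ the elementary vertices that are not long, together with their edges. Let $\Lambda_0$ be the component containing $x_0$. Put $x_1=v$ if $v\in\Lambda_0$, and $x_1=x_0$ otherwise, and let $K=\pi_1(\Lambda_0,x_1)$. Up to conjugacy in $\Pi$, the group $K$ is a vertex group of the splitting of $H$ obtained by collapsing $\Lambda_0$. We regard it as a subgroup of $H$ in this way.

By Claim \ref{c1}, every element of $K$ moves $p_{x_1,n}$ by $O(\lambda_n)$. Lemma \ref{limit} gives an action of $K$ on a real tree $Z$ with elementary arc stabilizers. If $v\in\Lambda_0$, then $B$ fixes the base point, and fixes no other point since it is nonelementary. The group $G_{x_0}$ has no fixed point in $Z$. For $x_0\neq v$ this follows from $\ell_n(x_0)=\lambda_n$. For $x_0=v$ it holds because $G_v$ contains $B$ and moves the base point. By Serre's lemma, some $g_0\in G_{x_0}$ is hyperbolic on $Z$.

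Let $\mathcal H$ be the finite family consisting of:
\begin{itemize}
\item the groups of the edges joining $\Lambda_0$ to the deleted vertices;
\item representatives of the $K$-conjugacy classes of infinite intersections of $K$ with maximal parabolic subgroups;
\item the group $B$, if $v\in\Lambda_0$.
\end{itemize}
The groups of the first two kinds are finitely generated, and their elements have translation length $0$. So they fix points in the minimal subtree of $Z$. So does $B$, since the base point is the unique fixed point of a finitely generated nonelementary subgroup of $B$. We replace $Z$ by its minimal subtree.

\begin{claim}\label{c2}
Let $U$ be a nontrivial minimal splitting of $K$ relative to $\mathcal H$. Then the vertex groups of $\Lambda_0$ are elliptic in $U$, and no edge stabilizer of $U$ fixes a point of $Z$.
\end{claim}

By the choice of $\mathcal H$, we can use $U$ to refine the collapsed splitting of $H$ into a splitting of $H$ relative to $B$. All nonelementary vertices of $T$ are rigid, so the nonelementary vertex groups of $\Lambda_0$ are elliptic in $U$. So are the elementary ones, which contain edge groups with finite index. Hence the Bass--Serre tree of $\Lambda_0$ maps equivariantly to $U$, and the map is onto by minimality. Each edge of $U$ is therefore fixed by a conjugate of an edge group of $\Lambda_0$. Such a group has finite index in a long vertex group, so it contains an element which is hyperbolic on $Z$. Claim \ref{c2} follows.

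\medskip
Apply Theorem \ref{rips}. Claim \ref{c2} rules out its first conclusion. It also rules out nondegenerate simplicial vertex actions, because an edge of such an action yields a splitting relative to $\mathcal H$ over a group fixing a point of $Z$. The group of an axial vertex action would be virtually polycyclic and not virtually cyclic. It would be parabolic, hence elliptic in $Z$, which is absurd.

So all nondegenerate vertex actions are of Seifert type. In such an action the kernel is elementary, and point stabilizers are virtually cyclic modulo the kernel. The skeleton of the graph of actions is therefore a splitting relative to $\mathcal H$, whose edge stabilizers fix points of $Z$. By Claim \ref{c2} it is trivial.

Thus $Z$ itself is dual to an arational foliation on an orbifold with fundamental group $K/N$, where $N$ is elementary. The members of $\mathcal H$ have finite or peripheral images in $K/N$. The element $g_0$ has positive intersection number with the foliation. Approximating the foliation by foliations with compact leaves, we find an essential simple closed geodesic having positive intersection number with $g_0$. The dual splitting of $K$ has elementary edge groups and is relative to $\mathcal H$, but $g_0$ is hyperbolic in it. This contradicts Claim \ref{c2}.
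\end{proof}

\noindent\textbf{Proof of Proposition \ref{key}.} The group $H$ is finitely presented, so conditions $(a)$, $(b)$, $(c)$ of Lemma \ref{finite} are expressed by a formula with parameters in $B_0$. The inclusion satisfies them, by Lemmas \ref{parab} and \ref{inj}. For $h\in H_v$, consider the formula in $y$ saying that $y=f(h)$ for some $f$ satisfying $(a)$, $(b)$, $(c)$. It holds of $h$, and it has finitely many solutions by Lemma \ref{finite}. \qed

\bigskip
To iterate, we need vertex groups which are again full. The second part of the next lemma is a variant of the malnormalization used in \cite{OHV}.

\begin{lem}\label{hull}
Let $H$ be full and $B\leq H$ nonelementary.

$(1)$ $H$ has a splitting over finite groups with a full vertex group $H'\geq B$ which is one-ended relative to $B$. Either $H'=H$ or $\beta(H')\leq\beta(H)-1/m$.

$(2)$ Let $T$ be the JSJ tree of $H'$ relative to $B$, and $V$ the vertex group containing $B$. Then $V$ lies in a full subgroup $\hat V$ with $\beta(\hat V)=\beta(V)$. Both $V$ and $\hat V$ are vertex groups of splittings of $H$. If $T$ has a QH vertex, then $\beta(\hat V)\leq\beta(H)-1/m$.
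\end{lem}

\begin{proof}
(1) As long as the vertex group containing $B$ splits nontrivially over a finite group relative to $B$, refine the splitting. By Lemma \ref{betti}(2), each refinement lowers $\beta$ of that vertex group by at least $1/m$. So the process stops.

Let $E$ be maximal elementary with $E\cap H'$ infinite. Then $E\leq H$. The group $E$ is elliptic, since it is one-ended or contains $E\cap H'$ with finite index. It must fix the unique vertex fixed by $E\cap H'$, so $E\leq H'$. By (P4), $H'$ is full.

(2) In $T/H'$, subdivide each edge $e=[v,w]$ at $v$. Give the group $G_w$ to the new vertex and to the half-edge next to $w$. Then collapse the half-edges next to $v$. We get a splitting of $H'$ in which $V$ is replaced by a group $\hat V$, the other vertex groups are unchanged, and the edge groups at $\hat V$ are maximal elementary. The group $\hat V$ is obtained from $V$ by amalgamating elementary groups along infinite subgroups. So $\beta(\hat V)=\beta(V)$ by Lemma \ref{betti}(1).

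Let $E$ be maximal elementary with $E\cap\hat V$ infinite. Then $E\leq H'$, and $E$ is elliptic, since it is parabolic or contains $E\cap\hat V$ with finite index. If $E$ fixes a vertex other than that of $\hat V$, then $E\cap\hat V$ fixes an edge at the vertex of $\hat V$. The stabilizer of this edge is maximal elementary, so it equals $E$. In all cases $E\leq\hat V$, and $\hat V$ is full.

Finite groups are elliptic in every tree. So both splittings of $H'$ can be used to refine the splitting of $H$ given by (1). Finally, if $Q$ is a QH vertex group, Lemma \ref{betti} gives
$$\beta(H)\geq\beta(H')\geq\beta(\hat V)+\beta(Q)\geq\beta(\hat V)+1/m.\qedhere$$
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.} Put $H_0=H$. Given a full subgroup $H_i\geq B$, apply Lemma \ref{hull} to it, obtaining $H_i'$, $T$, $V$ and $\hat V$.

If $T$ has a QH vertex, put $H_{i+1}=\hat V$ and continue. In this case $\beta(H_{i+1})\leq\beta(H_i)-1/m$. If $T$ has no QH vertex, Proposition \ref{key}, applied to $H_i'$, gives $B\leq V\leq\acl(B)=B$. We then put $n=i+1$, $H_n=V=B$ and $\hat B=\hat V$, and stop.

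Since $\beta(H)$ is finite, the second case eventually occurs. By Lemma \ref{betti}(1), $\beta(B)\leq\beta(H_{n-1})$, so
$$\frac{n-1}{m}\leq\beta(H)-\beta(H_{n-1})\leq\beta(H)-\beta(B).$$
This proves the bound and $(i)$. Under the hypothesis of $(ii)$ we have $n=1$, so the first tree $T$ has no QH vertex. Also $\beta(H_0')\geq\beta(B)>\beta(H)-1/m$, so $H_0'=H$. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.} Let $B=\acl(A)$. If $B$ is elementary, then it is relatively quasiconvex and finitely presented, $\beta(B)=0$, and $B$ is a vertex group of the decomposition $B*_B\G$. Otherwise apply Theorem \ref{general} with $H=\G$, and use (P4) and (P1). \qed

\bigskip
In free groups $\acl(A)$ is compressed \cite{OHV}. The following corollary is a form of this fact for admissible groups.

\begin{cor}\label{inert}
For every $A\subseteq\G$ and every $K\leq\G$, we have $\beta(K\cap\acl(A))\leq\beta(K)$.
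\end{cor}

\begin{proof}
Take a chain $(H_i)$ as in Theorem \ref{main}, and apply Lemma \ref{betti}(1) to the action of $K\cap H_i$ on the tree of $H_i$.
\end{proof}

\begin{cor}
If $\G$ is hyperbolic, then $\dcl(A)$ is quasiconvex for every $A\subseteq\G$.
\end{cor}

\begin{proof}
The group $B=\acl(A)$ is finitely generated. So the automorphisms of a sufficiently saturated and homogeneous elementary extension which fix $A$ induce a finite group $G$ of automorphisms of $B$. Its fixed subgroup is $\dcl(A)$. This subgroup has finite index in the centralizer of $G$ in the hyperbolic group $B\rtimes G$, and such centralizers are quasiconvex \cite[III.$\Gamma$.4.14]{BH}. So $\dcl(A)$ is quasiconvex in $B$, hence in $\G$.
\end{proof}

\section{Chains of algebraically closed subgroups}

In this section the parabolic subgroups of $\G$ are finitely generated abelian, and we prove Theorem \ref{uniform}. We use two finiteness theorems.

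\begin{thm}[{\cite[Theorem 1.1(3)]{GL16}}]\label{vertex}
Let $G$ be hyperbolic relative to finitely generated abelian subgroups. The vertex groups of the splittings of $G$ over virtually abelian subgroups lie in finitely many isomorphism classes.
\end{thm}

\begin{thm}[\cite{BF91}]\label{access}
Let $G$ be finitely presented. There is a bound on the number of edges of a minimal graph of groups decomposition of $G$ with virtually abelian edge groups, provided that the group of each vertex of valence two with distinct incident edges properly contains both edge groups.
\end{thm}

Theorem \ref{access} bounds the number of orbits of edges in the JSJ tree of a full subgroup $H$, in terms of the isomorphism type of $H$. Indeed, only elementary vertices can violate the proviso. Collapsing one edge at each such vertex repairs this and removes at most half of the edges.

\begin{lem}\label{roots}
There is an integer $r$ with the following property. If $E$ is a maximal elementary subgroup, then along any chain of algebraically closed subgroups $B$, the intersection $B\cap E$ takes at most $r$ infinite values.
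\end{lem}

\begin{proof}
Put $E^+=E$ if $E$ is parabolic. Otherwise let $E^+$ be the subgroup, of index at most two, which fixes the ends of $E$. The torsion of $E^+$ is a finite normal subgroup with free abelian quotient.

Let $g\in E^+$ have infinite order, and let $k\geq1$. A solution of $y^k=g^k$ commutes with $g^k$, so it lies in $E^+$ and equals $g$ modulo torsion. Hence $g\in\acl(g^k)$.

Every infinite subgroup of $E^+$ is generated by its elements of infinite order. So if $B\leq B'$ are algebraically closed, and $B\cap E$ is infinite and of finite index in $B'\cap E$, then $B\cap E^+=B'\cap E^+$. We may take for $r$ twice the largest Hirsch length of an elementary subgroup.
\end{proof}

\begin{prop}\label{window}
There is a bound, depending only on $\G$, on the length $k$ of a chain $B_1<\dots<B_k$ of nonelementary algebraically closed subgroups with $\beta(B_k)-\beta(B_1)<1/m$.
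\end{prop}

\begin{proof}
Apply Theorem \ref{general} to $B_k\leq\G$, and let $H=\hat B_k$. This group is reached from $\G$ in at most $1+m\beta(\G)$ steps, through groups which all satisfy the hypothesis of Theorem \ref{vertex}. So there are finitely many possibilities for its isomorphism type.

By Corollary \ref{inert}, $\beta(H)-\beta(B_i)<1/m$ for all $i$. By Theorem \ref{general}, each $B_i$ is the stabilizer of a vertex $v_i$ in a splitting $T_i$ of $H$. Moreover $H$ is one-ended relative to $B_1$, and its JSJ tree $T$ relative to $B_1$ has no QH vertex. If $T$ is a point, then $H$ is elliptic in $T_1$, so $H=B_1$ and $k=1$. Otherwise, let $e$ be the number of edges of $T/H$. It is bounded in terms of $\G$.

Fix $i$. Every vertex stabilizer $H_x$ of $T$ is elliptic in $T_i$, since it is rigid, parabolic, or commensurable with an edge group. Let $\phi(x)$ be a vertex of $T_i$ fixed by $H_x$; it is unique when $x$ is nonelementary. Let $X_i$ be the set of nonelementary vertices $x$ with $H_x\leq B_i$, that is, with $\phi(x)=v_i$. Let $Y_i$ be the union of the edges of $T$ that meet $X_i$. It is nonempty and $B_i$-invariant.

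We claim that $Y_i$ is connected. Let $x_0,w_1,x_1,\dots,w_s,x_s$ be a geodesic in $T$ with $x_0,x_s\in X_i$. An edge of $I_j=[\phi(x_{j-1}),\phi(x_j)]$ lies in $[\phi(x_{j-1}),\phi(w_j)]$ or in $[\phi(w_j),\phi(x_j)]$. So its stabilizer meets $H_{w_j}$ in an infinite group, and is therefore an infinite subgroup of $H_{w_j}$. The groups $H_{w_j}$ have finite pairwise intersections, so the segments $I_j$ share no edge. Their concatenation is a closed path in a tree, so each $I_j$ is a point. Hence all $x_j$ lie in $X_i$, as claimed.

An element of $H$ which sends some edge of $Y_i$ into $Y_i$ fixes $v_i$, so it lies in $B_i$. Thus the edges of $Y_i/B_i$ inject into those of $T/H$. For $i<j$, the natural map $Y_i/B_i\to Y_j/B_j$ is then injective on edges.

The number of edges of $Y_i/B_i$ is therefore nondecreasing in $i$, and takes at most $e$ values. While it is constant, the natural maps are onto. So the number of vertices is nonincreasing, and takes at most $e$ values. While both numbers are constant, the maps are isomorphisms of graphs. They preserve the edge groups and the nonelementary vertex groups, since these are the stabilizers in $H$. As $B_i\neq B_{i+1}$, one of the at most $e$ elementary vertex groups $B_i\cap H_w$ must grow at each step. Lemma \ref{roots} now gives $k\leq e^3r$.
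\end{proof}

\noindent\textbf{Proof of Theorem \ref{uniform}.} (1) The elementary subgroups of $\G$ lie in finitely many isomorphism classes, by (P1) and (P2). For the other algebraically closed subgroups, use Theorem \ref{general} and apply Theorem \ref{vertex} at most $1+m\beta(\G)$ times.

(2) A chain has at most $m$ finite terms. Its infinite elementary terms lie in one maximal elementary subgroup, so there are at most $r$ of them by Lemma \ref{roots}. On the remaining terms, $\beta$ is nondecreasing with values in $[0,\beta(\G)]$, by Corollary \ref{inert}. They can be divided into at most $1+m\beta(\G)$ chains to which Proposition \ref{window} applies.

(3) Choose $a_1,a_2,\dots$ in $A$ with $a_{j+1}\notin\acl(a_1,\dots,a_j)$ for as long as possible, and apply (2). \qed

\section{The height \& the first $L^2$-Betti number}

We now prove Theorem \ref{sharp}. A \emph{cyclic tree} is a tree with an action without inversions whose edge stabilizers are cyclic, possibly trivial.

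Let $G_0$ be the fundamental group of a closed orientable hyperbolic $3$-manifold. It is one-ended, it is elliptic in every cyclic tree, and $\beta(G_0)=0$ \cite{Luc}. Let $z_0$ generate a maximal cyclic subgroup of $G_0$. We define
$$G_{i+1}=G_i*_{\gp{z_i}}Q_i\qquad(i\geq0)$$
as follows. The group $Q_0$ is a copy of $G_0$, so that $G_1$ is the double of $G_0$ along $z_0$. For $i\geq1$, $Q_i$ is the fundamental group of a once-punctured torus, whose boundary is identified with $z_i$. Given $G_{i+1}$, choose $a_i\in G_i$ and $f_i\in Q_i$ which do not commute with $z_i$. For $i\geq1$ we also require that $f_i$ be represented by a filling curve. Put
$$z_{i+1}=f_ia_if_i^{-1}a_i^{-1}.$$
This element is nontrivial, by the normal form theorem. Since $\gp{z_i}$ is malnormal in $Q_i$, all the $G_i$ are torsion-free hyperbolic \cite{BF92}.

\begin{lem}\label{segment}
Let $U$ be a cyclic $Q_i$-tree, and $p$ a vertex fixed by $z_i$ but not by $Q_i$. Then $f_ip\neq p$, and every edge of $[p,f_ip]$ has nontrivial stabilizer in $Q_i$.
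\end{lem}

\begin{proof}
Suppose first that $Q_i$ fixes a vertex $q$. Then $z_i$ fixes $[p,q]$. The element $f_i$ fixes no edge of this segment, since $\gp{z_i,f_i}$ is not cyclic. So $f_ip\neq p$, and $[p,f_ip]\subseteq[p,q]\cup f_i[p,q]$.

Otherwise $i\geq1$. The minimal subtree $U'$ has nontrivial edge stabilizers, because $z_i$ lies in no proper free factor of $Q_i$. It is dual to a family of essential simple closed curves \cite[Proposition 5.4]{GL17}, so $f_i$ is hyperbolic. An edge of $[p,f_ip]$ lies in $U'$, or in the segment from $p$ to $U'$, which $z_i$ fixes, or in the image of that segment under $f_i$.
\end{proof}

\begin{lem}\label{rigid}
For every $i\geq0$:

$(a_i)$ $G_i$ is elliptic in every cyclic $G_i$-tree in which $z_i$ is elliptic;

$(b_i)$ $G_i$ is elliptic in every cyclic $G_{i+1}$-tree.
\end{lem}

\begin{proof}
By induction, $G_{i+1}$ is one-ended. Indeed, in a tree with trivial edge stabilizers $G_i$ fixes a vertex, and $Q_i$ fixes the same vertex by Lemma \ref{segment}. Statement $(a_0)$ is clear.

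Assume $(a_i)$, and let $T$ be the JSJ tree of $G_{i+1}$ relative to $G_0$. By Theorem \ref{JSJ}(3), applied to the defining amalgam, $z_i$ is elliptic in $T$. So $G_i$ is elliptic in $T$, and it fixes the rigid vertex fixed by $G_0$. Every cyclic tree is relative to $G_0$, so $(b_i)$ follows.

Assume $(b_i)$, and let $U$ be a cyclic $G_{i+1}$-tree with no global fixed vertex. Then $G_i$ fixes a vertex $p$ which $Q_i$ does not fix. The element $a_i$ fixes no edge with nontrivial stabilizer in $Q_i$. Otherwise a nontrivial power of $a_i$ would lie in $G_i\cap Q_i=\gp{z_i}$, and $a_i$ would commute with $z_i$. The same then holds for $f_ia_if_i^{-1}$. These two elements fix $p$ and $f_ip$ respectively, and by Lemma \ref{segment} neither fixes an edge of the nondegenerate segment $[p,f_ip]$. So their fixed subtrees are disjoint, and $z_{i+1}$ is hyperbolic in $U$. This is $(a_{i+1})$.
\end{proof}

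\noindent\textbf{Proof of Theorem \ref{sharp}.} Let $C=\Z/m$, $\G=G_{k+1}\times C$ and $B=G_0\times C$. Then $m(\G)=m$. By Lemma \ref{betti}(1), $\beta(G_{k+1})=k$, so $\beta(\G)=k/m$.

The automorphism of $G_1$ which fixes $G_0$ and conjugates $Q_0$ by $z_0$ has infinite orbits outside $G_0$. This follows from normal forms and the malnormality of $\gp{z_0}$. So $B$ is algebraically closed in $G_1\times C$. By Theorem \ref{tower}, $G_1$ is an elementary submodel of $G_{k+1}$. Hence $G_1\times C$ is an elementary submodel of $\G$, and $B$ is algebraically closed in $\G$. Theorem \ref{main} gives $\hgt(\G,B)\leq k+1$.

Let $\G=H_0\geq\dots\geq H_n=B$ be a chain as in the definition of height, and suppose that $n\leq k$. We show by induction that $H_j\geq G_{k+1-j}$. If this holds for some $j<n$, then $G_{k+1-j}$ acts on the tree of $H_j$ with cyclic edge stabilizers. By Lemma \ref{rigid}, $G_{k-j}$ fixes a vertex. This must be the unique vertex fixed by $G_0$, whose stabilizer is $H_{j+1}$. We conclude that $B=H_n\geq G_1$, which is false. \qed

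\begin{rem}\label{parabolics}
(1) Let $P=\gp{a,t\mid tat^{-1}=a^2}$ and $\G=P*\gp z$, which is hyperbolic relative to $P$. The $2^j$-th roots of $a$ are unique, so $\acl(a,z)$ contains $\Z[1/2]*\gp z$. Every element outside this subgroup has an infinite orbit under the automorphism which fixes $z$ and conjugates $P$ by $a$. So $\acl(a,z)=\Z[1/2]*\gp z$, which is not finitely generated.

(2) Let $P$ be the Heisenberg group on generators $x_1,y_1,x_2,y_2,c$, where $[x_i,y_i]=c$ and all other pairs of generators commute. Put $P_j=\gp{x_1,\,y_1^jx_2,\,c}$ for $j\geq1$, and $\G=P*\gp z$. The quotient $P/P_j$ is free abelian. Each homomorphism $\psi:P/P_j\to\Z$ gives an automorphism $g\mapsto gc^{\psi(g)}$ of $P$, which we extend by fixing $z$. These automorphisms show that $P_j*\gp z$ is algebraically closed in $\G$. Its abelianization has torsion subgroup $\Z/j$, so we get infinitely many isomorphism classes.
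\end{rem}

\begin{thebibliography}{GL15a}

\bibitem[And20]{And} S.~Andr\'e. Hyperbolicity and cubulability are preserved under elementary equivalence. \emph{Geom. Topol.} 24 (2020), 1075--1147.

\bibitem[BF91]{BF91} M.~Bestvina and M.~Feighn. Bounding the complexity of simplicial group actions on trees. \emph{Invent. Math.} 103 (1991), 449--469.

\bibitem[BF92]{BF92} M.~Bestvina and M.~Feighn. A combination theorem for negatively curved groups. \emph{J. Differential Geom.} 35 (1992), 85--101.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Bow12]{Bow} B.~Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.} 22 (2012), 1250016.

\bibitem[GL15a]{GL15a} V.~Guirardel and G.~Levitt. Splittings and automorphisms of relatively hyperbolic groups. \emph{Groups Geom. Dyn.} 9 (2015), 599--663.

\bibitem[GL15b]{GL15b} V.~Guirardel and G.~Levitt. McCool groups of toral relatively hyperbolic groups. \emph{Algebr. Geom. Topol.} 15 (2015), 3485--3534.

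\bibitem[GL16]{GL16} V.~Guirardel and G.~Levitt. Vertex finiteness for splittings of relatively hyperbolic groups. \emph{Israel J. Math.} 212 (2016), 729--755.

\bibitem[GL17]{GL17} V.~Guirardel and G.~Levitt. JSJ decompositions of groups. \emph{Ast\'erisque} 395 (2017).

\bibitem[GLS20]{GLS} V.~Guirardel, G.~Levitt and R.~Sklinos. Towers and the first-order theory of hyperbolic groups. arXiv:2007.14148.

\bibitem[Gui08]{Gui} V.~Guirardel. Actions of finitely generated groups on $\mathbb R$-trees. \emph{Ann. Inst. Fourier} 58 (2008), 159--211.

\bibitem[Hru10]{Hru} G.~C.~Hruska. Relative hyperbolicity and relative quasiconvexity for countable groups. \emph{Algebr. Geom. Topol.} 10 (2010), 1807--1856.

\bibitem[L\"uc02]{Luc} W.~L\"uck. \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem[OH11]{OH} A.~Ould Houcine. Homogeneity and prime models in torsion-free hyperbolic groups. \emph{Confluentes Math.} 3 (2011), 121--155.

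\bibitem[OHV16]{OHV} A.~Ould Houcine and D.~Vallino. Algebraic and definable closure in free groups. \emph{Ann. Inst. Fourier} 66 (2016), 2525--2563. Numbering as in arXiv:1108.5641.

\bibitem[Osi06]{Osi} D.~Osin. Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems. \emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem[Pau91]{Pau} F.~Paulin. Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees. In \emph{Arboreal group theory}, 331--343. Springer, 1991.

\bibitem[Per11]{Per} C.~Perin. Elementary embeddings in torsion-free hyperbolic groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011), 631--681.

\bibitem[PS16]{PS} C.~Perin and R.~Sklinos. Forking and JSJ decompositions in the free group. \emph{J. Eur. Math. Soc.} 18 (2016), 1983--2017. Numbering as in arXiv:1303.1378.

\bibitem[Seg83]{Seg} D.~Segal. \emph{Polycyclic groups}. Cambridge University Press, 1983.

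\bibitem[Sel09]{Sel09} Z.~Sela. Diophantine geometry over groups VII: the elementary theory of a hyperbolic group. \emph{Proc. Lond. Math. Soc.} 99 (2009), 217--273.

\bibitem[Sel13]{Sel13} Z.~Sela. Diophantine geometry over groups VIII: stability. \emph{Ann. of Math.} 177 (2013), 787--868.

\end{thebibliography}
\end{document}
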